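# Nonperturbative thermodynamics of a disordered two-dimensional dipolar Bose gas at the roton instability

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the Gross–Pitaevskii ground state of a two-dimensional dipolar Bose gas in a weak Gaussian random potential when the roton gap is too small for perturbation theory. Collapse is prevented by a three-body repulsion. We prove that, in the thermodynamic limit and up to the boundary of the uniform phase, the condensate deformation is asymptotically a Gaussian random wave whose spectral width solves a quintic equation. The depletion, energy, equation of state, structure factor and superfluid fraction follow with exact leading coefficients, and the divergences of the Huang–Meng theory disappear. At zero gap the depletion and the normal fraction scale as the power 2/5 of the disorder variance. The compressibility there exceeds its clean value by a factor 1.154, independently of the disorder strength.

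## I. Introduction

The dipole-dipole interaction can produce a roton minimum in the spectrum of a flattened Bose-Einstein condensate [1,2]. As the roton gap $\Delta$ closes, the gas becomes very sensitive to static perturbations at the roton wavelength.

Weak disorder is usually treated by the Huang–Meng theory [3,4], which is of second order in the random potential. Boudjemâa applied it to the two-dimensional (2D) dipolar gas with white-noise [5] and Gaussian-correlated [6] disorder. He found that the depletion and the normal fraction diverge as $\Delta^{-3}$ and the energy shift as $\Delta^{-1}$. He suggested a transition to a disordered supersolid and noted that its study needs a nonperturbative method. Later treatments of three-body forces [7], bilayers [8] and finite temperature [9] remain of second order. Stronger disorder has been studied for contact interactions [10,11], where there is no roton.

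A nonperturbative theory needs an energy that is bounded below, and the two-body model of Ref. [6] collapses. Lu, Li, Petrov and Shlyapnikov [12] stabilized it with a three-body repulsion. They found a four-critical point at which the gap closes while the uniform gas is still the ground state.

In this paper we solve the stabilized Gross–Pitaevskii (GP) problem in the window of gaps where all orders in the disorder are comparable. The answer has the self-consistent form introduced by Brazovskii [13]. Approximations of this kind were applied to random fields in copolymer melts by Stepanow et al. [14], and the exponents below are those of a Hartree closure. Our contribution is to prove that the closure is asymptotically exact for the global minimizer of the full dipolar functional, to obtain its coefficients, and to control the superfluid response.

Section II defines the model. Section III states the main result and derives the thermodynamics. Section IV treats the structure factor and the superfluid fraction, and Sec. V concludes.

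## II. The Model

We consider dipoles $d$ perpendicular to the plane, in a periodic box of side $L$, at zero temperature and chemical potential $\mu$. The grand potential density is the spatial mean of

$$
\frac{\hbar^2}{2m}|\nabla\Psi|^2+\frac12|\Psi|^2\Big(g-2\pi d^2\sqrt{-\nabla^2}\Big)|\Psi|^2+\frac{g_3}{6}|\Psi|^6+(U-\mu)|\Psi|^2 . \tag{1}
$$

The potential $U$ is a centered Gaussian field with spectrum $R(k)=R_0e^{-\sigma^2k^2/2}$ and with its zero mode removed. For $g_3=0$, which is the model of Ref. [6], modulations of short wavelength and large amplitude make (1) unbounded below. We therefore take $g_3>0$.

Let $n$ be the density of the clean uniform gas, so that $\mu=gn+g_3n^2/2$. Put $k_r=4\pi mnd^2/\hbar^2$ and $E_r=\hbar^2k_r^2/2m$, and define

$$
\tau=\frac{2(gn+g_3n^2)}{E_r}-1,\qquad w=\frac{2g_3n^2}{3E_r}-\frac12,\qquad \eta=\frac{k_r^2R(k_r)}{E_r^2}. \tag{2}
$$

We measure lengths in units of $1/k_r$ and write

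$$
\Psi=\sqrt n\,\psi,\quad \psi=1+\phi,\quad \rho=\psi^2=1+u,\quad h=-2U/E_r,\quad D=\sqrt{-\nabla^2},\quad P=D-1 .
$$

The grand potential density, relative to the clean uniform gas, is $\Omega_R=nE_r\mathcal E/4$, where

$$
\mathcal E=\mathcal E_0+\langle\tau u^2+wu^3-2hu\rangle,\qquad
\mathcal E_0=\big\langle4|\nabla\phi|^2-2uDu+u^2+\tfrac12u^3\big\rangle . \tag{3}
$$

The minimization is performed for each sample. Otherwise $\langle\cdot\rangle$ averages over both space and disorder, and $\|f\|^2=\langle|f|^2\rangle$. Constants $c,C>0$ do not depend on $L$ or $\eta$.

The clean Bogoliubov spectrum is $E_rk\sqrt{(k-1)^2+\tau}$, so $\Delta=E_r\sqrt\tau$. The four-critical point is $\tau=w=0$. Second-order theory gives, for the disorder-induced depletion $n_R=n\langle(\psi-\bar\psi)^2\rangle$ (with $\bar\psi$ the spatial mean), the normal density $n_n$ and the energy,

$$
\frac{n_R}{n}=\frac{\eta}{4\tau^{3/2}},\qquad n_n=2n_R,\qquad \Omega_R=-\frac{nE_r\eta}{2\sqrt\tau}. \tag{4}
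$$

With $g_3=0$ and $E_r\simeq2\mu$, these are the results of Ref. [6].

Substituting $u=2\phi+\phi^2$ in (3) gives the identity

$$
\mathcal E_0=4\|P\phi-\phi^2\|^2+\big\langle\phi^2(3-2D)\phi^2+3\phi^5+\tfrac12\phi^6\big\rangle . \tag{5}
$$

We use it first to locate the roton regime of a stable gas, by the triangular-lattice argument of Ref. [12]. Take $\alpha=A\sum_{j=1}^6e^{i\mathbf k_j\cdot\mathbf r}$, where $A$ is real and the $\mathbf k_j$ form a regular hexagon of radius $1+2A$. For $\phi=\alpha+P^{-1}(\alpha^2-2A\alpha)$ we have $P\phi=\alpha^2$. At $h=0$, Eq. (5) then gives

$$
\mathcal E=6A^2(4\tau+16wA+\Lambda A^2)+O(|\tau A^3|+|w|A^4+|A|^5),\qquad \Lambda=33-8\sqrt3 .
$$

Choose $A=-\tau/2w$, or a small $A$ with $wA<0$ if $\tau=0$. It follows that, as $\tau\to0$, the clean uniform gas can be the ground state only if, asymptotically,

$$
\Lambda\tau\ge16w^2 . \tag{6}
$$

Thus a stable uniform gas with a small gap always lies near the four-critical point. We treat the whole region (6), including its boundary.

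## III. Fluctuations and Thermodynamics

Let $\delta>0$ and $\nu$ be the unique solution of

$$
\delta^2=\tau+b\nu,\qquad \nu=\frac{\eta}{4\delta^3},\qquad b=\frac92-\frac8\pi , \tag{7}
$$

so that $\delta^5-\tau\delta^3=b\eta/4$. Define the Gaussian field

$$
\phi_0=\tfrac12(P^2+\delta^2)^{-1}h . \tag{8}
$$

The symbols $\simeq$ and $o(\cdot)$ refer to the limit $L\to\infty$ followed by $\eta\to0$.

**Theorem.** *Let $\tau/\eta^{2/5}$, $w/\eta^{1/5}$ and $\sigma k_r$ tend to finite limits, the last one positive, and let these limits satisfy (6). Then the global minimizers of (3) obey $\|\phi-\phi_0\|=o(\delta)$. Moreover,*

$$
\frac{n_R}{n}\simeq\nu,\qquad \frac{n_n}{n}\simeq2\nu,\qquad 1-\frac{\bar n}{n}\simeq\nu,\qquad
\Omega_R\simeq-nE_r\Big(2\nu\delta^2+\frac b2\nu^2\Big), \tag{9}
$$

*where $\bar n=n\langle\rho\rangle$ is the actual mean density.*

For large $\tau/\eta^{2/5}$ we have $\delta^2\approx\tau$, and (9) reduces to (4). The two differ by a finite factor already at $\Delta/E_r\sim\eta^{1/5}$. This is much larger than the gap $\Delta/E_r\sim\eta^{1/3}$ at which (4) would deplete the condensate. A small depletion, the criterion used in Ref. [6], is therefore not sufficient for perturbation theory to hold.

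At $\Delta=0$, where every expression in (4) is infinite, we obtain

$$
\delta\simeq0.866\,\eta^{1/5},\quad \frac{n_R}{n}\simeq0.384\,\eta^{2/5},\quad
\frac{n_n}{n}\simeq0.769\,\eta^{2/5},\quad \Omega_R\simeq-0.721\,nE_r\eta^{4/5}. \tag{10}
$$

Near the four-critical point, $n\,\partial\tau/\partial n\simeq1/2$ and $n\,\partial\mu/\partial n\simeq E_r/2$. A clean gas of density $\bar n$ would thus have gap parameter $\tau-\nu/2$. At fixed density, the theorem therefore extends beyond the clean roton instability.

Equation (7) gives $\partial\nu/\partial\tau=-3\nu/(2\delta^2+3b\nu)$, so the compressibility is

$$
\frac{\partial\bar n/\partial\mu}{\partial n/\partial\mu}\simeq1+\frac{3\nu}{4\delta^2+6b\nu}. \tag{11}
$$

Here the derivative means a difference quotient over an interval $\epsilon E_r\delta^2$ inside the region (6), with $\epsilon\to0$ last. At $\Delta=0$ the ratio is $1+3/(10b)=1.154$. The hydrodynamic sound velocity, $mc_s^2=n_s\,\partial\mu/\partial\bar n$, is then $0.931$ times its clean value, however weak the disorder.

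We now prove the theorem, leaving $n_n$ to Sec. IV. It suffices to consider sequences $\eta\to0$ along which $L$ grows as fast as we wish, and we may pass to subsequences. Write

$$
\tau/\delta^2\to t,\qquad w/\delta\to\omega,\qquad \nu/\delta^2\to\lambda>0 .
$$

Then $t+b\lambda=1$ and $\Lambda t\ge16\omega^2$. The spectral density of $h$ equals $4\eta$ at $k=1$. Integrating across this circle gives

$$
\|\phi_0\|^2\simeq\nu,\qquad \|P\phi_0\|^2\simeq\nu\delta^2,\qquad \langle h\phi_0\rangle\simeq4\nu\delta^2,\qquad \|h\|=O(\delta^{5/2}). \tag{12}
$$

### A. Upper bound on the energy

Fix a small $\epsilon>0$. Let $T$ be the Fourier multiplier equal to $1/(k-1)$ for $|k-1|>\epsilon$ and to zero otherwise. We take the trial state $\phi=\phi_0+T\phi_0^2$. All moments of a polynomial of fixed degree in Gaussian variables are comparable, so $T\phi_0^2$ and its gradient are $O(\delta^2)$ in every $L^p$ norm with $p<\infty$.

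By Wick's theorem, the spectral weight of $\phi_0^2$ in $|k-1|\le\epsilon$ is $O(\epsilon\nu^2)$. Hence

$$
\|P\phi-\phi^2\|^2=\nu\delta^2+O(\epsilon\delta^4)+o(\delta^4).
$$

The mean distance between two points of the unit circle is $4/\pi$. Wick's theorem therefore also gives

$$
\langle\phi_0^2(3-2D)\phi_0^2\rangle\simeq(9-16/\pi)\nu^2=2b\nu^2 .
$$

The remaining terms of (3) and (5) contribute $4\tau\nu-16\nu\delta^2+o(\delta^4)$, because $\langle\phi_0^3\rangle=0$. Using (7) and letting $\epsilon\to0$, we find for the ground state

$$
\limsup\mathcal E/\delta^4\le-8\lambda-2b\lambda^2 . \tag{13}
$$

### B. The energy as a sum of squares

A matching lower bound must hold for deformations of any amplitude. We obtain it by completing a square, in the manner of Bogomolny, in the half-space representation of $D$ [15].

For $\psi\ge0$, let $s(\mathbf r,z)$ solve

$$
\partial_zs=\tfrac13(1-s^3),\qquad s(\mathbf r,0)=\psi(\mathbf r),
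$$

and put $W=s^2-1$. The equation is autonomous, so $\nabla s=(1-s^3)\nabla\psi/(1-\psi^3)$. Changing the integration variable from $z$ to $s$ gives

$$
\int_0^\infty(\partial_zW)^2dz=\tfrac29(\psi^3-1)^2,\qquad \int_0^\infty|\nabla W|^2dz=2|\nabla\psi|^2 .
$$

Also, $2\int_0^\infty\langle\partial_zW\,DW\rangle dz=-\langle uDu\rangle$. Consequently,

$$
\mathcal E_0=2\int_0^\infty\|(\partial_z+D)W\|^2dz+\langle G\rangle, \tag{14}
$$

$$
G=u^2+\tfrac12u^3-\tfrac49(\psi^3-1)^2=\tfrac1{18}\phi^4(\psi^2+4\psi+1).
$$

We have $G\ge c(\phi^4+\phi^6)$, and $G=\phi^4/3+O(\phi^5)$ for small $\phi$.

Identity (14) and the Riesz-transform bound $\langle\rho D\rho\rangle\le C\|\nabla\psi\|\,\|\psi\|_6^3$ show that minimizers exist for small $w$. By elliptic regularity and the maximum principle, they are smooth and can be taken positive. We choose one for each sample. Translating $(h,\psi)$ by a uniformly random vector makes all fields stationary.

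The functions $f_1=e^{-z}$ and $f_2=3e^{-2z}-2e^{-z}$ are orthogonal on $(0,\infty)$, with squared norms $1/2$ and $1/4$. Define

$$
a_1=\int_0^\infty f_1W\,dz,\qquad a_2=4\int_0^\infty f_2W\,dz,\qquad q=u-2a_1 .
$$

These are ordinary functions of the local value of $\phi$. Expanding the equation for $s$ gives $W=2\phi f_1+\phi^2f_2+O(\phi^3)$, and $|W|\le|u|$ always. Therefore

$$
|a_1-\phi|+|a_2-\phi^2|+|q-\phi^2|\le C\min(\phi^2,|\phi|^3). \tag{15}
$$

Integration by parts shows that the integrals of $(\partial_z+D)W$ against $f_1$ and $4f_2$ are

$$
X_1=Pa_1-q,\qquad X_2=(D+2)a_2-4q .
$$

Bessel's inequality in (14) yields $\mathcal E_0\ge4\|X_1\|^2+\frac12\|X_2\|^2+\langle G\rangle$. We insert $u=2a_1+q$ and $h=2(P^2+\delta^2)\phi_0$ in the disorder term and complete the square:

$$
\begin{aligned}
\mathcal E\ge{}&4\|X_1-P\phi_0\|^2-4\|P\phi_0\|^2+\tfrac12\|X_2\|^2\\
&+\big\langle G+\tau u^2+wu^3-8\delta^2\phi_0a_1-(8P\phi_0+2h)q\big\rangle .
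\end{aligned} \tag{16}
$$

By Young's inequality, (12) and (15), the terms following $G$ are together bounded by $\frac12\langle G\rangle+C\delta^4$. A minimizer has $\mathcal E\le0$. It follows that

$$
\langle\phi^4+\phi^6\rangle\le C\delta^4,\qquad \|Pa_1\|\le C\delta^2 . \tag{17}
$$

### C. The limiting fields

By (17), the fields $a_1/\delta$, $\phi_0/\delta$ and $P\phi_0/\delta^2$ are bounded in mean square together with their gradients. Along a subsequence they converge jointly in law, in $L^2_{\rm loc}$, to stationary fields $\varphi,\xi,\xi'$. By (15), $\phi/\delta$ also converges to $\varphi$.

The field $\varphi$ has a finite fourth moment. Since $\|Pa_1\|/\delta\to0$, its spectral measure is supported on the unit circle. The fields $\xi$ and $\xi'$ are Gaussian, of variance $\lambda$, with uniform spectral measure on that circle.

We pass to the limit in (16) term by term.

- The terms of degree at most three in $\phi$ converge, because (17) makes them uniformly integrable.
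- The remainders from (15) and from the expansions of $u^2$ and $u^3$, as well as $\langle hq\rangle$, are $O(\delta^{9/2})$.
- Fatou's lemma gives $\liminf\langle G\rangle/\delta^4\ge\langle\varphi^4\rangle/3$.
- Let $f$ be a Schwartz function with $|\hat f|\le1$ and $\hat f=1$ for $k\le3$. Since $Df$ is integrable, (15) shows that $f*X_2/\delta^2$ converges in law to $(D-2)\varphi^2$. Hence $\liminf\|X_2\|/\delta^2\ge\|(D-2)\varphi^2\|$.

The spectrum of $\varphi^2$ lies in $k\le2$. The two quartic terms therefore combine into $\langle\varphi^2K\varphi^2\rangle$, with the multiplier

$$
K(k)=\tfrac13+\tfrac12(2-k)_+^2 . \tag{18}
$$

We arrive at

$$
\begin{aligned}
\liminf\frac{\mathcal E-4\|X_1-P\phi_0\|^2}{\delta^4}\ge{}&\langle\varphi^2K\varphi^2\rangle-4\lambda\\
&+\big\langle4t\varphi^2+8\omega\varphi^3-8\xi\varphi-8\xi'\varphi^2\big\rangle .
\end{aligned} \tag{19}
$$

We shall use repeatedly that fields with mutually singular spectral measures are orthogonal. Put $\zeta=\varphi-\xi$ and $\Phi=\varphi^2-\xi^2$. Then

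$$
\langle\varphi^2K\varphi^2\rangle=\langle\xi^2K\xi^2\rangle+4\langle\zeta\,\xi K\xi^2\rangle+2\langle\zeta^2K\xi^2\rangle+\langle\Phi K\Phi\rangle .
$$

The average of $K(|\mathbf k-\mathbf k'|)$ over the unit circle is $\bar K=10/3-8/\pi$, so $K(0)+2\bar K=2b$. By Wick's theorem, $\xi K\xi^2$ equals $2b\lambda\xi$ plus a normal-ordered cubic term. The spectral measure of that term is dominated by the triple convolution of the uniform measure on the circle. It is thus absolutely continuous in the plane, and the term is orthogonal to $\zeta$.

The terms of (19) linear in $\zeta$ then add up to $8(b\lambda+t-1)\langle\xi\zeta\rangle$, which vanishes by (7). The right side of (19) becomes $-8\lambda-2b\lambda^2+B$, where

$$
B=\langle\Phi K\Phi\rangle+2\langle\zeta^2K\xi^2\rangle+4t\|\zeta\|^2+8\omega\langle\varphi^3\rangle-8\langle\xi'\varphi^2\rangle . \tag{20}
$$

### D. Exclusion of crystalline order

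We show that $B\ge0$, with equality only if $\zeta=0$.

We may work in one ergodic component of the joint law. The laws of $\xi$ and $\xi'$ are unchanged there, because a stationary Gaussian field with no spectral atoms is ergodic [16]. Let $M$ be the spectral measure of $\varphi$ and $M_{\mathbf k}$ its atoms. The Bragg part of $\varphi$ is

$$
\alpha=\sum_{\mathbf k}A_{\mathbf k}e^{i\mathbf k\cdot\mathbf r},\qquad |A_{\mathbf k}|^2=M_{\mathbf k}.
$$

It is also the Bragg part of $\zeta$, so $\|\zeta\|\ge\|\alpha\|$.

*Cubic terms.* A unit vector $\mathbf k$ is a sum of two unit vectors in only one way, $\mathbf k=\mathbf k_++\mathbf k_-$, where $\mathbf k_\pm$ are its rotations by $\pm60^\circ$. Let $I$ be a short closed arc of the unit circle and $I_\pm$ its rotations. Let $\varphi_\pm$ be smooth Fourier cutoffs of $\varphi$ to neighborhoods of $I_\pm$.

On $I$, the field $\varphi^2$ has the same Fourier content as $2\varphi_+\varphi_-$. Its spectral measure $M'$ therefore obeys $M'(I)\le4\langle|\varphi_+|^2|\varphi_-|^2\rangle$. The spectra of $|\varphi_+|^2$ and $|\varphi_-|^2$ consist of chords of the two arcs, and they meet only at the origin. By ergodicity, the average factorizes. Shrinking the cutoffs gives

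$$
M'(I)\le4M(I_+)M(I_-).
$$

On the circle, $M'$ thus has a density with respect to the measure $I\mapsto M(I_+)$. Shrinking $I$ to a point shows that this density is at most $4M_{\mathbf k_-}$. So $M'$ is purely atomic there, with mass at most $4\Sigma$, where $\Sigma=\sum_{\mathbf k}M_{\mathbf k_+}M_{\mathbf k_-}$. It follows that

$$
\langle\xi'\varphi^2\rangle=0,\qquad |\langle\varphi^3\rangle|\le2\|\alpha\|\sqrt\Sigma . \tag{21}
$$

*Quartic terms.* The multiplier $K$ is positive. In addition, Askey's theorem [17] states that $(1-k)_+^2$ is the Fourier transform of a nonnegative integrable function on the plane. Hence $Kf\ge f/3$ pointwise whenever $f\ge0$.

Let $\beta$ be a finite partial sum of $\alpha$, symmetric under $\mathbf k\to-\mathbf k$. Four unit vectors with zero sum form two opposite pairs. The only wave vectors of $\beta K\beta^2$ on the unit circle are therefore those of $\beta$, and $\langle(\varphi-\beta)\beta K\beta^2\rangle=0$.

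Furthermore, $\xi^2-\lambda$ has an absolutely continuous spectrum. So does $\beta K(\xi^2-\lambda)$, since multiplication by a Bragg component only shifts the spectrum. These facts give

$$
\begin{aligned}
\langle\varphi^2K\beta^2\rangle&=\langle\beta^2K\beta^2\rangle+\langle(\varphi-\beta)^2K\beta^2\rangle,\\
\langle\xi^2K\beta^2\rangle&=K(0)\lambda\|\beta\|^2,\\
\langle\zeta^2K\xi^2\rangle&=K(0)\lambda\|\beta\|^2+\langle(\zeta-\beta)^2K\xi^2\rangle .
\end{aligned}
$$

Combining them with $\langle\Phi K\Phi\rangle\ge2\langle\Phi K\beta^2\rangle-\langle\beta^2K\beta^2\rangle$, we obtain

$$
\langle\Phi K\Phi\rangle+2\langle\zeta^2K\xi^2\rangle\ge\langle\beta^2K\beta^2\rangle+\tfrac23\big\langle(\varphi-\beta)^2\beta^2+(\zeta-\beta)^2\xi^2\big\rangle . \tag{22}
$$

With sums over the wave vectors of $\beta$, and $2K(0)+K(2)=5$,

$$
\langle\beta^2K\beta^2\rangle=\sum_{\mathbf k'\ne\pm\mathbf k}\big[K(0)+K(|\mathbf k+\mathbf k'|)+K(|\mathbf k-\mathbf k'|)\big]M_{\mathbf k}M_{\mathbf k'}+5\sum_{\mathbf k}M_{\mathbf k}^2 .
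$$

All terms are nonnegative. At each of the four relative angles $\pm60^\circ$ and $\pm120^\circ$, the bracket equals $7-2\sqrt3$. Also, $\sum M_{\mathbf k}^2\ge\Sigma$ when all atoms are included. As $\beta\to\alpha$, the expression therefore tends to at least $[4(7-2\sqrt3)+5]\Sigma=\Lambda\Sigma$.

Equations (20)–(22) and Fatou's lemma now give

$$
B\ge\Big[\Lambda\Sigma-16|\omega|\,\|\alpha\|\sqrt\Sigma+4t\|\alpha\|^2\Big]+\tfrac23\big\langle(\varphi-\alpha)^2\alpha^2+(\zeta-\alpha)^2\xi^2\big\rangle .
$$

The square bracket is nonnegative because $\Lambda t\ge16\omega^2$, which is exactly condition (6). If $B=0$, then $\zeta=\alpha$, since $\xi\neq0$ almost surely. In that case $\varphi-\alpha=\xi$, and the other term forces $\alpha=0$. Hence $\zeta=0$.

Comparing (19) with (13), we conclude that

$$
\mathcal E/\delta^4\to-8\lambda-2b\lambda^2,\qquad \|\phi-\phi_0\|=o(\delta),\qquad \|X_1-P\phi_0\|=o(\delta^2).
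$$

The first two statements give $\Omega_R$ and $n_R$ in (9). The third gives $\langle X_1\rangle=o(\delta^2)$. Since $\langle X_1\rangle=-\langle a_1+q\rangle$, we find $\langle u\rangle=-2\langle X_1\rangle-\langle q\rangle\simeq-\nu$, which is the equation of state.

## IV. Structure factor and Superfluid fraction

### A. Structure factor

The disorder contribution to the static structure factor is $n$ times the spectral density of $u$. The spectral measures of two fields $f,f'$ differ in total variation by at most $\|f-f'\|(\|f\|+\|f'\|)$. Since $\|u-2\phi_0\|=o(\delta)$, we obtain in physical units

$$
S_R(k)\simeq\frac{4nR(k)}{E_r^2\,[(k/k_r-1)^2+\delta^2]^2}, \tag{23}
$$

with an error whose total weight is a vanishing fraction of the whole.

The roton peak remains an isotropic ring of width $k_r\delta$, even at $\Delta=0$. The density correlation length saturates at order $\eta^{-1/5}/k_r$, and Bragg peaks carry no weight at leading order.

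### B. Superfluid fraction

We use the phase stiffness of the ground-state density profile [11,18],

$$
n_s=n\min_\theta\big\langle\rho\,|\mathbf e+\nabla\theta|^2\big\rangle,\qquad n_n=\bar n-n_s ,
$$

where $\mathbf e$ is a unit vector and $\theta$ is periodic. Decompose $2\phi_0\mathbf e=\mathbf v_L+\mathbf v_T$ into longitudinal and transverse parts. By isotropy, $\|\mathbf v_L\|^2\simeq\|\mathbf v_T\|^2\simeq2\nu$. The trial phase $\nabla\theta=-\mathbf v_L$ gives

$$
n_s/n\le\langle\rho\rangle-2\nu+o(\nu). \tag{24}
$$

The reverse inequality needs more than mean-square control, because rare empty walls could block the flow. The following bound excludes them.

**Lemma.** *For small $\eta$ there is a translation-invariant event $\mathcal A$, whose probability tends to one as $L\to\infty$, such that $\langle1_{\mathcal A}\psi^{-16}\rangle\le C$.*

*Proof.* The GP equation reads

$$
4\nabla^2\psi=V\psi,\qquad V=-4D\rho+p(\rho)-2h ,
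$$

where $p(\rho)=\frac32\rho^2-\rho-\frac12$ up to $O(\delta)$ changes in the coefficients. Extend all fields periodically to the plane. Define the local average $[f]=\int\chi^2f\,d^2r$ with the Poisson kernel

$$
\chi^2=\frac{\ell}{2\pi(\ell^2+r^2)^{3/2}} .
$$

It satisfies $|\nabla\chi|\le C\chi/\ell$ and $|D\chi^2|=|\partial_\ell\chi^2|\le2\chi^2/\ell$. Call a scale $\ell$ good if $\ell\ge\ell_0$ and $[h^2]\le10^{-2}$, where $\ell_0$ is a large constant.

*Step 1: upper bounds at a good scale.* We have

$$
D(\chi\rho)-\chi D\rho=\frac1{2\pi}\,{\rm p.v.}\!\int\frac{\chi(\mathbf r)-\chi(\mathbf r')}{|\mathbf r-\mathbf r'|^3}\,\rho(\mathbf r')\,d^2r' .
$$

For $|\mathbf r-\mathbf r'|<1$, add and subtract $\rho(\mathbf r)$. This part has $L^2$ norm at most $C[\rho^2]^{1/2}+C\ell^{-1}[|\nabla\rho|^2]^{1/2}$. The remaining part has norm at most $C[\rho^2]^{1/2}$. This follows from the Cauchy–Schwarz inequality and $(r^{-3}1_{r>1})*\chi^2\le C\chi^2$, a consequence of the Poisson semigroup property. Since $D(\chi\rho)$ and $\nabla(\chi\rho)$ have the same $L^2$ norm,

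$$
[(D\rho)^2]^{1/2}\le(1+C/\ell)[|\nabla\rho|^2]^{1/2}+C[\rho^2]^{1/2}.
$$

Multiplying the GP equation by $\chi^2\psi^3$ and integrating gives

$$
3[|\nabla\rho|^2]+[\rho^2V]=-2\int\rho\nabla\rho\cdot\nabla\chi^2\,d^2r .
$$

Put $x^2=[|\nabla\rho|^2]$ and $y^2=[\rho^4]$. Up to small changes in the coefficients, the leading terms on the left are at least $3x^2-4xy+\frac32y^2$, which is positive definite. Young's inequality absorbs the other terms. Hence $[\rho^4]+[V^2]\le C$.

*Step 2: a lower bound on $\psi$.* The function $v=-\ln\psi$ obeys $V=4|\nabla v|^2-4\nabla^2v$. Integration by parts gives

$$
2[|\nabla v|^2]-C/\ell^2\le[V]\le\frac8\ell[\rho]+[p(\rho)]+\frac15\le2[\rho^2]-\frac14 .
$$

So $[\rho^2]\ge1/10$ and $[|\nabla v|^2]\le C$. Because $[\rho^4]\le C$, we have $\rho\ge1/5$ on a fixed fraction of a disk of radius $C\ell$ about the origin. Poincaré's inequality then bounds the mean of $v$ on this disk from above by $C\ell$. Finally, $-4\nabla^2v\le V$, the Green function of the disk and $[V^2]\le C$ give

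$$
-\ln\psi(0)\le C\ell^2 . \tag{25}
$$

*Step 3: probability of a bad scale.* For $\ell\le L$, the quantity $[h^2]$ is a positive quadratic form in independent standard Gaussian variables. Its trace is at most $C\eta$ and its largest eigenvalue is at most $C\eta/\ell^2$. By the exponential Markov inequality, a scale $\ell\ge\ell_0$ is bad with probability at most $e^{-c\ell^2/\eta}$.

Let $\mathcal A$ be the event that the spatial mean of $h^2$ is below a small constant, chosen so that every scale in $(L/2,L]$ is good about every point. For small $\eta$, its probability tends to one as $L\to\infty$. Applying (25) at the first good scale among $\ell_j=2^j\ell_0$ gives

$$
\langle1_{\mathcal A}\psi^{-16}\rangle\le e^{C\ell_0^2}+\sum_{j\ge0}e^{C\ell_{j+1}^2-c\ell_j^2/\eta}\le C .\qquad\blacksquare
$$

Now take the divergence-free current $\mathbf j=\mathbf e+\mathbf v_T$. For every $\theta$,

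$$
\rho|\mathbf e+\nabla\theta|^2\ge2\mathbf j\cdot(\mathbf e+\nabla\theta)-j^2/\rho ,
$$

and hence $n_s/n\ge\langle1_{\mathcal A}(2-j^2/\rho)\rangle$. We expand $1/\rho$ using

$$
|\rho^{-1}-(1-u+4\phi^2)|\le C|\phi|^3(1+\psi^{-2}).
$$

By Hölder's inequality, (17) and the lemma, the remainder contributes $O(\delta^3)$. In the other terms, the indicator can be dropped as $L\to\infty$. These terms give

$$
\begin{aligned}
\langle j^2(1-u+4\phi^2)\rangle&=1-\langle u\rangle+4\|\phi\|^2+\|\mathbf v_T\|^2-2\langle u\,\mathbf e\cdot\mathbf v_T\rangle+O(\delta^3)\\
&=1-\langle u\rangle+2\nu+o(\nu).
\end{aligned}
$$

Thus $n_s/n\ge\langle\rho\rangle-2\nu-o(\nu)$. Together with (24), this gives $n_n\simeq2n\nu$ and completes the proof of the theorem.

The relation $n_n=2n_R$ of the 2D Huang–Meng theory therefore survives where the separate expressions (4) fail.

## V. Conclusions

We have obtained the leading weak-disorder thermodynamics of the stabilized 2D dipolar condensate in the nonperturbative window $\Delta/E_r=O(\eta^{1/5})$, wherever the clean gas is uniform. Equations (7)–(11) and (23) replace the divergent formulas of Ref. [6] and reduce to its depletion, energy and normal fraction at the perturbative edge of the window.

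In this region, the closing of the gap neither destroys superfluidity nor produces crystalline order at leading order. The condensate follows the random potential with a renormalized width $\delta$, and its superfluid fraction tends to one with the nonanalytic correction $0.769\,\eta^{2/5}$ at zero gap.

The results are theorems about the GP functional (1) with $g_3>0$. They do not describe the metastable state at $g_3=0$, and they do not determine the excitation spectrum. Quantum fluctuations are also omitted. The Bogoliubov estimate of Ref. [2] suggests that they are negligible when $(k_r^2/n)\ln(1/\delta)\ll\eta^{2/5}$, but we have not proved this. The disordered supersolid outside the region (6) remains to be analyzed.
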